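\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{{\mathbb Z}}\def\CC{{\mathbb C}}\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}\def\QQ{{\mathbb Q}}\def\kk{{\Bbbk}}
\def\mm{{\mathfrak m}}\def\pp{{\mathfrak p}}\def\fa{{\mathfrak a}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cL{{\mathcal L}}\def\cY{{\mathcal Y}}
\def\del{\partial}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\supp}{supp}
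\DeclareMathOperator{\re}{Re}

\title[The extra solutions of $A$-hypergeometric systems]
{The extra solutions of $A$-hypergeometric systems\\ and the faces that carry them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a rank-jumping parameter $\beta$, an $A$-hypergeometric system has
solutions that cannot be continued to all nearby parameters. We locate these
solutions for every pointed $d\times n$ matrix $A$ and every $\beta$. Let $h<d$
be the largest index for which $\beta$ is a quasi-degree of the $h$-th local
cohomology of the toric ring. Then every solution is a sum of one that deforms
holomorphically in all parameters and of functions that are each polynomial in
the variables outside a face of dimension at most $2h-1$. The bound improves
for non-integral $\beta$, and it is optimal in all cases.

\medskip\noindent
For homogeneous $A$ and $h=1$ the extra solutions are Laurent polynomials,
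which explains a phenomenon observed by Matusevich and Walther. For $h=2$ there
are rank jumps with no Puiseux polynomial solution at all. The proof uses
$\Gamma$-series and the intersection cohomology of fans.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The hypergeometric equation of Gau{\ss} has two independent solutions
whatever its parameters are, and near a regular point both can be followed as
the parameters move. For the systems in several variables of Gelfand, Graev,
Kapranov and Zelevinsky \cite{GGZ,GKZ} this fails: at special parameters new
solutions appear. This article is about what those solutions look like.

\medskip\noindent
Let $A=(a_{i,j})$ be an integer $d\times n$ matrix with distinct nonzero columns
$a_1,\dots,a_n$ that generate $\ZZ^d$. We assume that the cone $C=\RR_{\ge0}A$
contains no line. We call $A$ \emph{homogeneous} if some linear form equals $1$
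on all columns. A \emph{face} is a face $F$ of $C$. We write $j\in F$ if
$a_j\in F$, and $\NN F$, $\ZZ F$, $\CC F$ for the spans of those columns. For
homogeneous $A$, the vertices of the convex hull of the columns correspond to
the faces of dimension one.

\begin{definition}
Put $\del_j=\del/\del x_j$ and $E_i=\sum_j a_{i,j}x_j\del_j$. The
\emph{$A$-hypergeometric system} $H_A(\beta)$ with parameter $\beta\in\CC^d$
consists of the equations
\[
E_i\varphi=\beta_i\varphi\quad(1\le i\le d),\qquad
\del^u\varphi=\del^v\varphi\quad(u,v\in\NN^n,\ Au=Av).
\]
We write $\Sol(\beta)$ for the space of germs of holomorphic solutions at a
generic point $x^\circ\in\CC^n$. Here generic means that the coordinates of
$x^\circ$ are algebraically independent over $\QQ(\beta)$. The dimension of
$\Sol(\beta)$ is the \emph{rank} of the system.
\end{definition}

\noindent For generic $\beta$ the rank equals $\vol(A)$, the normalized volume
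of the convex hull of the columns and the origin \cite{GKZ,Ado}. It is never
smaller \cite{SST,MMW}, but it can be larger.

\begin{example}[Sturmfels and Takayama \cite{ST}]
For
\[
A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},\qquad \beta=(1,2),
\]
the volume is $4$ and the rank is $5$. A basis of solutions consists of three
infinite series and the Laurent monomials $x_2^2/x_1$ and $x_3^2/x_4$. Each
monomial survives when $\beta$ moves along a suitable line. For instance,
$x_1^{b-2}x_2^2$ solves $H_A(b,2)$ for every $b$.
\end{example}

\noindent{\bf Question A:} Where does the rank jump, and by how much?

\medskip\noindent
Let $I_A\subseteq\CC[\del]$ be the ideal of the binomials $\del^u-\del^v$ above,
and let $S=\CC[\del]/I_A=\CC[\NN A]$. We write $t^{Au}$ for the class of
$\del^u$ and give it the degree $Au$. Let $\mm$ be the graded maximal ideal, and
let $\cE^i\subseteq\CC^d$ be the Zariski closure of the set of degrees of
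$H^i_\mm(S)$. Matusevich, Miller and Walther \cite{MMW} proved that the rank
jumps at $\beta$ if and only if $\beta\in\cE^i$ for some $i<d$. Matusevich and
Walther \cite{MW} showed that the jump can be arbitrarily large. Berkesch
\cite{Ber} studied its size combinatorially, and further bounds and examples are
in \cite{FF,BFF}. Most of this work counts solutions without describing them.

\bigskip\noindent{\bf Question B:} What are the extra solutions?

\medskip\noindent
For projective monomial curves, Cattani, D'Andrea and Dickenstein \cite{CDD}
showed that the rank jumps exactly when there are two independent Laurent
polynomial solutions. Berkesch, Forsg{\aa}rd and Matusevich \cite{BFM}, following
\cite{BFP}, determined how the solutions for such curves deform with the
parameter. They left higher dimensions and non-homogeneous matrices open. The
large jumps of \cite{MW} also come from Laurent polynomials, one for each vertex.
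The authors of \cite{MW} observed that in every example known to them the extra
solutions were Laurent or Puiseux polynomials, and noted that this lacked an
explanation. So there are two more specific questions.

\bigskip\noindent{\bf Questions C:}
\begin{enumerate}
\item When are the extra solutions Laurent polynomials, and why?
\item What takes their place in general?
\end{enumerate}

\medskip\noindent
To answer them we must say which solutions are ordinary, and in what sense a
Laurent polynomial is special. The monomial $x_2^2/x_1$ is a polynomial in all
variables but the one belonging to a vertex, and this is the property that
generalizes.

\begin{definition}
A solution $\varphi\in\Sol(\beta)$ is \emph{deformable} if there is a
holomorphic germ $\Phi(x,b)$ at $(x^\circ,\beta)\in\CC^n\times\CC^d$ such that
$\Phi(\cdot,b)$ solves $H_A(b)$ for all $b$, and $\Phi(\cdot,\beta)=\varphi$.
These solutions form a subspace $\Def(\beta)$.

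For $k\ge0$, let $\Sol_k(\beta)$ be the space of solutions that can be written
as $\sum_F\varphi_F$. Here $F$ runs over the faces of dimension at most $k$, and
$\varphi_F$ is a holomorphic germ that is a polynomial in the variables $x_j$,
$j\notin F$. The summands are not required to be solutions.
\end{definition}

\noindent At a rank jump $\dim\Def(\beta)<\vol(A)$, see
Lemma~\ref{lem:dictionary}. So the whole jump is contained in the quotient
$\Sol(\beta)/\Def(\beta)$, and we call its elements the \emph{extra solutions}.
For a rank-jumping $\beta$ put
\[
h(\beta)=\max\{i<d:\beta\in\cE^i\},\qquad
r(\beta)=\min\{\dim F:\beta\in\ZZ^d+\CC F\}.
\]
We will see that $0\le r(\beta)<h(\beta)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\beta$ be a rank-jumping parameter, $h=h(\beta)$ and $r=r(\beta)$. Then
\[
\Sol(\beta)=\Def(\beta)+\Sol_{2h-r-1}(\beta).
\]
\end{theorem}

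\noindent Thus the faces needed to produce a rank jump have dimension bounded by
its cohomological degree, however large $d$ is. For small faces we recover the
observation of \cite{MW}. By a \emph{logarithmic Puiseux polynomial} we mean a
finite linear combination of functions $x^v(\log x)^u$ with $v\in\CC^n$ and
$u\in\NN^n$.

\begin{corollary}\label{cor:laurent}
Let $\beta$, $h$ and $r$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Suppose that $A$ is homogeneous and $h=1$. Then $\Sol(\beta)$ is spanned by
$\Def(\beta)$ and by Laurent polynomial solutions, each with a power of a single
vertex variable as denominator. At least $\rk H_A(\beta)-\vol(A)+1$ of these are
linearly independent.
\item Suppose that the columns on each face of dimension at most $2h-r-1$ are
linearly independent. Then $\Sol(\beta)$ is spanned by $\Def(\beta)$ and by
solutions that are logarithmic Puiseux polynomials.
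\end{enumerate}
\end{corollary}

\noindent Part (1) applies to every rank jump of a homogeneous $A$ with $d=2$. It
also applies to every rank jump of a homogeneous $A$ whose projective toric
variety is normal, because then $S$ has finite colength in its normalization,
which is Cohen--Macaulay. The matrices of \cite{MW} define smooth varieties, so
they are covered. Part (2) applies whenever any $d$ columns are independent and
$2h-r\le d$.

\medskip\noindent
Without such hypotheses the observation is false: Section~\ref{sec:example}
contains a $3\times6$ matrix with a rank jump and no Puiseux polynomial solution.
Theorem~\ref{thm:main} itself says nothing when $2h-r-1\ge d$. This cannot be
helped, since its bound is optimal for all values of the three invariants.

\begin{theorem}\label{thm:sharp}
For all $0\le r<h<d$ there are a homogeneous matrix $A$ with $d$ rows and a
rank-jumping parameter $\beta$ with $h(\beta)=h$ and $r(\beta)=r$ such that
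\[
\Sol(\beta)\ne\Def(\beta)+\Sol_k(\beta)\qquad\text{for all } k<\min\{2h-r-1,\,d\}.
\]
\end{theorem}

\noindent The proof of Theorem~\ref{thm:main} has three steps. We treat all
parameters at once, which gives a module over the polynomial ring of the
parameter space. We identify its completion at $\beta$ with a sum of monomial
ideals in face rings. Finally we split these ideals by the decomposition theorem
for fans. In each summand the obstruction to deforming lives in low degrees,
while the large faces only contribute in high degrees. The factor $2$ comes from
the vanishing of intersection cohomology stalks from the middle degree on.

\medskip\noindent
Several ingredients are borrowed. The family over the parameter space is that of
\cite{MMW}, and the sets of faces we use go back to Saito \cite{Sai} and Berkesch
\cite{Ber}. $\Gamma$-series with values in face rings appear in work of Stienstra
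\cite{Sti}, Borisov and Horja \cite{BH} and Horja \cite{Hor}. Monomial ideals
built from negative supports were used by Okuyama and Saito \cite{OS} and by
Nagamine \cite{Nag}. Reichelt and Walther \cite{RW} applied the intersection
cohomology of cones to weight filtrations of hypergeometric systems.

\section{A rank jump without Laurent polynomials}\label{sec:example}

\noindent We first recall how to find rank jumps. For a face $G$ and
$\lambda\in\ZZ^d$, consider the cellular cochain complex whose basis is the set
of all faces $F\supseteq G$, with $F$ in degree $\dim F$. It is exact unless
$G=C$. Let $K(G,\lambda)$ be the subcomplex spanned by the faces with
$\lambda\in\NN A+\ZZ F$. Ishida's theorem \cite[Theorem 6.2.5]{BrH} says that
$H^i_\mm(S)_\lambda\cong H^iK(0,\lambda)$.

\begin{lemma}\label{lem:ishida}
We have $\beta\in\cE^i$ if and only if $H^iK(G,\lambda)\neq0$ for some face $G$
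and some $\lambda\in\ZZ^d\cap(\beta+\CC G)$. If moreover $i<d$, then
$\lambda\notin\NN A+\ZZ G$ and $\dim G<i$. In particular $r(\beta)<h(\beta)$ at a
rank jump.
\end{lemma}

\begin{proof}
Fix $G$ and $\lambda$. Call $g\in\NN G$ \emph{deep} if $\ell(g)>\ell(\lambda)$
for every inner facet normal $\ell$ that does not vanish on $G$. Deep elements
are Zariski dense in $\CC G$. Let $g$ be deep. If $F\not\supseteq G$, then one of
these $\ell$ vanishes on $F$, so $\lambda-g\notin\NN A+\ZZ F$. If $F\supseteq G$,
then $g\in\ZZ F$. Hence $K(0,\lambda-g)=K(G,\lambda)$.

This shows that $H^iK(G,\lambda)\ne0$ implies $\lambda+\CC G\subseteq\cE^i$.
Conversely, the Matlis dual of $H^i_\mm(S)$ is finitely generated, so it has a
finite filtration by shifts of rings $\CC[\NN G]$. The degrees of $H^i_\mm(S)$
therefore form a finite union of sets $\lambda-\NN G$. If $\beta$ lies in the
closure of one of them, a deep $g$ gives $H^iK(G,\lambda)\neq0$.

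If $\lambda\in\NN A+\ZZ G$, then $K(G,\lambda)$ is the full complex and has no
cohomology below degree $d$. Otherwise it starts in a degree above $\dim G$.
\end{proof}

\begin{example}
Let
\[
A=\begin{pmatrix}1&1&1&1&1&1\\0&2&3&0&2&3\\0&0&0&1&1&1\end{pmatrix},
\qquad\beta=(0,1,0).
\]
The convex hull of the columns is a rectangle. The facets over its two short
sides have the inner normals $m_2$ and $3m_1-m_2$. At $\beta$ these take the
values $1$ and $-1$, which they do not take on $\NN A$. Hence
\begin{equation}\label{eq:short}
\beta\notin\NN A+\CC F\quad\text{for every face $F$ contained in one of these two facets.}
\end{equation}
For the two other facets we have $\beta\in\ZZ F$. So $K(0,\beta)$ is the complex
$\CC^2\to\CC$ in degrees $2$ and $3$. Thus $\beta\in\cE^2$, and the rank exceeds
$\vol(A)=6$.
\end{example}

\begin{proposition}
This system has no nonzero solution that is a logarithmic Puiseux polynomial.
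\end{proposition}

\begin{proof}
Let $\varphi$ be such a solution. The module $S\varphi$ is $\ZZ^d$-graded by the
eigenvalues of the $E_i$, so it has a graded associated prime. This gives a
derivative $\psi=\del^u\varphi$ and a face $F$ such that $\psi$ depends only on
the $x_j$ with $j\in F$, and no monomial in the corresponding $\del_j$ kills
$\psi$. As $\psi$ solves $H_A(\beta-Au)$, we get $\beta-Au\in\CC F$.

Differentiate $\psi$ often enough in each $x_j$, $j\in F$. We obtain a nonzero
function whose finite set $\mathcal V$ of exponents $v$ satisfies $v_j\notin\NN$
for all $j\in F$. For $v_j\ne0$, the operator $\del_j$ is injective on
$x^v\CC[\log x]$. So a relation $Au'=Au''$ among the columns on $F$ forces
$\mathcal V-u'=\mathcal V-u''$, that is, $u'=u''$. Hence these columns are
independent. But each face with independent columns lies over a short side, and
this contradicts \eqref{eq:short}.
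\end{proof}

\section{Solutions as linear functionals}

\noindent We now turn Theorem~\ref{thm:main} into a statement of commutative
algebra. Let $D$ be the Weyl algebra. Right multiplication by $E_i$ on
$D/DI_A=\CC[x]\otimes S$ is the $\CC[x]$-linear operator
\begin{equation}\label{eq:action}
s_i\cdot t^m=m_i\,t^m+\sum_ja_{i,j}\,x_j\,t^{m+a_j}.
\end{equation}
The $s_i$ commute. For a field $\kk$ of characteristic zero and a point
$x\in\kk^n$, formula \eqref{eq:action} makes $\kk[\NN A]$ a module $M_x$ over
$\kk[s]=\kk[s_1,\dots,s_d]$. Every monomial ideal is a submodule. The next lemma
is standard; compare \cite{Ado,MMW}.

\begin{lemma}\label{lem:finite}
If the coordinates of $x$ are algebraically independent over $\QQ$, then $M_x$
is finitely generated and torsion-free of rank $\vol(A)$. There is a nonzero
$\delta\in\QQ[x]$ such that $\CC[x,\delta^{-1}]\otimes S$ is finitely generated
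over $\CC[x,\delta^{-1}][s]$.
\end{lemma}

\begin{proof}
Filter by the Newton degree $\nu(m)=\min\{\sum y_j: y\in\RR^n_{\geq0},\,Ay=m\}$.
On the associated graded ring, $s_i$ acts as multiplication by
$f_i=\sum_{\nu(a_j)=1}a_{i,j}x_jt^{a_j}$. By Kouchnirenko's theorem
\cite{Kou,Ado}, the associated graded ring of $\kk[\ZZ^d\cap C]$ is a finite free
module over $\kk[f_1,\dots,f_d]$. Its submodule $\operatorname{gr}M_x$ is thus
finitely generated and torsion-free, and both properties lift to $M_x$. The rank
is $\vol(A)$ because the number of $m\in\NN A$ with $\nu(m)\le N$ is asymptotic
to $\vol(A)N^d/d!$.

Over $\QQ[x]$, the associated graded ring modulo the $f_i$ is a finitely
generated graded algebra. Its generators are nilpotent over $\QQ(x)$, hence after
inverting a single polynomial $\delta$. This gives the last claim.
\end{proof}

\noindent Put $M=M_{x^\circ}$. By the lemma, $H_A(b)$ defines a vector bundle
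with flat connection on $\{\delta\ne0\}$ for every $b\in\CC^d$. Its fiber at
$x^\circ$ is $M/(s-b)M$. So the map that sends $\varphi$ to the functional
$t^{Au}\mapsto(\del^u\varphi)(x^\circ)$ identifies the solutions of $H_A(b)$ at
$x^\circ$ with the dual of $M/(s-b)M$.

\medskip\noindent
Let $\pp=(s_1-\beta_1,\dots,s_d-\beta_d)$, and assume $\beta\in\kk^d$. For a
finitely generated $\kk[s]$-module $Q$ put $\overline Q=Q/\pp Q$, and let
\[
Z(Q)\subseteq\overline Q
\]
be the common kernel of the functionals $\overline Q\to\kk$ induced by
homomorphisms $Q\to\kk[s]$. The formation of $Z(Q)$ commutes with direct sums,
field extensions and $\pp$-adic completion. Finally, let $\fa_k\subseteq S$ be the
ideal spanned by the $t^m$ for which $m$ lies on no face of dimension at most
$k$.

\begin{lemma}\label{lem:dictionary}
Identify $\Sol(\beta)$ with the dual of $\overline M$.
\begin{enumerate}
\item $\Def(\beta)$ is the annihilator of $Z(M)$.
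\item For large $N$, $\Sol_k(\beta)$ is the annihilator of the image of $\fa_k^N$
in $\overline M$.
\item If the rank jumps at $\beta$, then $\dim\Def(\beta)<\vol(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A family $\Phi$ gives a $\CC[s]$-linear map
$t^{Au}\mapsto(\del^u\Phi)(x^\circ,s)$ from $M$ to the ring of holomorphic germs
at $\beta$. That ring is flat over $\CC[s]$, so the map is a combination of
homomorphisms $M\to\CC[s]$. Hence $\Phi(\cdot,\beta)$ kills $Z(M)$.

Conversely, a homomorphism $\mu\colon M\to\CC[s]$ gives a solution $\varphi_b$ of
$H_A(b)$ for each $b$. Choose monomials $n_1=1,n_2,\dots,n_p$ that generate
$\CC[x,\delta^{-1}]\otimes S$ over $\CC[x,\delta^{-1}][s]$. The vector
$Y=(n_i\varphi_b)_i$ satisfies equations $\del_jY=B_j(x,b)Y$ with matrices $B_j$
that are regular where $\delta\ne0$. Its value at $x^\circ$ is $(\mu(n_i)(b))_i$,
which is polynomial in $b$. Integrating along segments from $x^\circ$ shows that
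$\varphi_b(x)$ is holomorphic in $(x,b)$.

(2) The ideal $\fa_k$ is the image of
$\mathfrak b=\bigcap_{\dim F\le k}(\del_j:j\notin F)$. A solution annihilates the
image of $\fa_k^N$ exactly when $\mathfrak b^N$ kills it. Each element of
$\Sol_k(\beta)$ is killed by a power of $\mathfrak b$. Conversely, suppose
$\mathfrak b^N\varphi=0$, and let $N'$ be $N$ times the number of faces. A
monomial of degree at least $N'$ in the variables off $F$, for every $F$ of
dimension at most $k$, lies in $\mathfrak b^N$. So each term of the Taylor series
of $\varphi$ at $x^\circ$ has degree less than $N'$ in the variables off one such
face. Grouping the terms gives the $\varphi_F$.

(3) If $p$ homomorphisms $M\to\CC[s]$ have independent reductions, they define a
surjection $M_\pp\to\CC[s]_\pp^{\,p}$. Thus $p\le\vol(A)$. In case of equality the
surjection is an isomorphism, as $M$ is torsion-free, and the rank does not jump.
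\end{proof}

\section{Passing to face rings}

\noindent Choose positive real numbers $\omega_1,\dots,\omega_n$ that are
linearly independent over $\QQ$. Let $T$ be the set of all
$\tau\subseteq\{1,\dots,n\}$ for which there is a real linear form $\ell$ with
\begin{equation}\label{eq:regular}
\ell(a_j)=\omega_j\quad(j\in\tau),\qquad\ell(a_j)<\omega_j\quad(j\notin\tau).
\end{equation}
This is a regular triangulation of $C$. We require that the numbers
$|\det A_\tau|$ for the maximal $\tau\in T$ add up to $\vol(A)$. This holds if
$\omega$ is close to $(1,\dots,1)$, and it always holds if $A$ is homogeneous. We
write $\langle\tau\rangle$ for the smallest face that contains the $a_j$,
$j\in\tau$.

\medskip\noindent
Let $\Xi$ be the finite set of $\xi\in(\CC/\ZZ)^n$ whose support $\sigma_\xi$ is
in $T$ and for which $A\xi\equiv\beta$ modulo $\ZZ^d$. For $\xi\in\Xi$ choose a
lift $v_\xi\in\CC^n$ with the same support, and put
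\[
\lambda_\xi=\beta-Av_\xi\in\ZZ^d,\qquad
\nabla_\xi=\{F\supseteq\langle\sigma_\xi\rangle:\lambda_\xi\in\NN A+\ZZ F\}.
\]
The set of faces $\nabla_\xi$ does not depend on the lift. It contains $C$, and
it is closed under passing to larger faces. Let
\[
R_\xi=\CC[z_1,\dots,z_n]\big/\big(\textstyle\prod_{j\in\tau}z_j:\tau\cup\sigma_\xi\notin T\big)
\]
be the face ring of the star of $\sigma_\xi$. We grade $P=\CC[s]$ by giving
$s_i-\beta_i$ degree one, and we let $s_i-\beta_i$ act on $R_\xi$ as
$\sum_ja_{i,j}z_j$. Then $R_\xi$ is a finitely generated graded $P$-module. Its
rank is the number of maximal simplices containing $\sigma_\xi$.

\medskip\noindent
The \emph{carrier} of a nonzero monomial $z^u\in R_\xi$ is the face
$\langle\sigma_\xi\cup\supp u\rangle$. Let $J_\xi$ be the ideal spanned by the
monomials with carrier in $\nabla_\xi$. Let $J_\xi^{>k}\subseteq J_\xi$ be spanned
by those whose carrier has, in addition, dimension greater than $k$.

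\medskip\noindent
Let $\Lambda$ be the field of formal sums $\sum c_eq^e$ with $c_e\in\CC$ and real
exponents $e$, only finitely many of which lie below any given bound. The
coordinates of $q^\omega=(q^{\omega_1},\dots,q^{\omega_n})\in\Lambda^n$ are
algebraically independent over $\CC$.

\begin{theorem}\label{thm:model}
The $\Lambda[s]$-modules $M_{q^\omega}$ and $\Lambda\otimes\bigoplus_\xi J_\xi$
have isomorphic $\pp$-adic completions. The isomorphism can be chosen so that,
for every $k$ and all large $N$, it maps the completion of $\fa_k^N$ onto that of
$\Lambda\otimes\bigoplus_\xi J_\xi^{>k}$.
\end{theorem}

\begin{proof}
We allow $k=-1$, for which $\fa_k=S$ and $J^{>k}_\xi=J_\xi$.

\medskip\noindent\emph{The map.}
For $y\in\CC^n$ put $\tau(y)=\{j:y_j\notin\NN\}$, and let $\cY$ be the set of $y$
with $\tau(y)\in T$ and $Ay\in\beta+\ZZ^d$. The class of $y\in\cY$ modulo $\ZZ^n$
is an element $\xi\in\Xi$. In the completion of $R_\xi$ put
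\[
\gamma(y)=\prod_{j=1}^n\frac1{\Gamma(y_j+z_j+1)}.
\]
This is a unit times $\prod_{j\in\tau(y)\setminus\sigma_\xi}z_j$. The same formula
gives zero if $y$ has class $\xi$ but $\tau(y)\notin T$. If $\ell$ satisfies
\eqref{eq:regular} for $\tau(y)$, then
\begin{equation}\label{eq:cost}
\omega\cdot\re y=\ell(\re Ay)+\sum_{j\notin\tau(y)}\big(\omega_j-\ell(a_j)\big)y_j .
\end{equation}
The vector $y$ is determined by $Ay$ and its entries off $\tau(y)$. So for fixed
$Ay$, only finitely many $y\in\cY$ have $\omega\cdot\re y$ below a given bound.
Therefore
\[
\Psi(t^m)=\sum_{y\in\cY,\ Ay=\beta-m}q^{\,\omega\cdot\re y}\,\gamma(y)
\]
is a well-defined element of the completion of $\Lambda\otimes\bigoplus_\xi R_\xi$.
Lowering $y_j$ by one multiplies $\gamma(y)$ by $y_j+z_j$. Hence
\[
q^{\omega_j}\Psi(t^{m+a_j})=\sum_{Ay=\beta-m}q^{\,\omega\cdot\re y}(y_j+z_j)\gamma(y).
\]
Multiply by $a_{i,j}$, sum over $j$ and compare with \eqref{eq:action}. This gives
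\[
\Psi(s_i\cdot t^m)=\Big(\beta_i+\sum_ja_{i,j}z_j\Big)\Psi(t^m),
\]
so $\Psi$ is $\Lambda[s]$-linear.

\medskip\noindent\emph{The image.}
Let $y$ occur in $\Psi(t^m)$ with $m\in\NN A$. Let $\xi$ be its class and put
$F=\langle\tau(y)\rangle$. The integer vector $y-v_\xi$ is nonnegative off
$\tau(y)$, so $\lambda_\xi=m+A(y-v_\xi)$ lies in $\NN A+\ZZ F$. Thus
$F\in\nabla_\xi$, and $\gamma(y)$ lies in the completion of $J_\xi$.

For each face $F$ fix an integral linear form $\ell_F\ge0$ on $C$ that vanishes
exactly on $F$. For our $y$ and $F$ we have
\[
\ell_F(\beta)=\ell_F(m)+\sum_{j\notin F}y_j\,\ell_F(a_j)\ge\ell_F(m).
\]
If $t^m\in\fa_k^N$ and $\dim F\le k$, then $\ell_F(m)\ge N$. This is impossible
once $N$ exceeds all the numbers $|\ell_F(\beta)|$. So for such $N$, the map
$\Psi$ sends $\fa_k^N$ into the completion of
$\Lambda\otimes\bigoplus J^{>k}_\xi$.

\medskip\noindent\emph{Surjectivity.}
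Call a pair $(\xi,\tau)$ \emph{admissible} if $\sigma_\xi\subseteq\tau\in T$,
$\langle\tau\rangle\in\nabla_\xi$ and $\dim\langle\tau\rangle>k$. We claim that
the squarefree monomials $\prod_{j\in\tau\setminus\sigma_\xi}z_j$ of the
admissible pairs generate $\bigoplus J_\xi^{>k}$ over $P$. Let $z^u$ be any other
monomial of $J_\xi^{>k}$, and put $\tau=\sigma_\xi\cup\supp u$. There is a $j$
with $\sigma_\xi\cup\supp(z^u/z_j)=\tau$. Since the columns in $\tau$ are
independent, $z_j$ is a linear form from $\pp$ plus a combination of the $z_i$
with $i\notin\tau$. So modulo $\pp J^{>k}_\xi$, the monomial $z^u$ is a
combination of monomials with larger $\tau$. The claim follows by descending
induction on $\tau$ and Nakayama's lemma.

Fix an admissible pair and put $F=\langle\tau\rangle$. Let $y$ be obtained from
$v_\xi$ by subtracting an integer $c$ from each entry in $\tau$, and put
\[
m=\beta-Ay=\lambda_\xi+c\sum_{j\in\tau}a_j .
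\]
The sum $\sum_{j\in\tau}a_j$ lies in the relative interior of $F$. So a multiple
of it is a positive integer combination of all columns on $F$. Since
$\lambda_\xi\in\NN A+\ZZ F$, a large and sufficiently divisible $c$ gives
$m\in\NN A+N\sum_{j\in F}a_j$, and hence $t^m\in\fa_k^N$. We may also assume
$\re y_j<0$ for $j\in\tau$. Then $y\in\cY$ and $\tau(y)=\tau$.

Let $y'\in\cY$ satisfy $Ay'=Ay$, and let $\ell$ satisfy \eqref{eq:regular} for
$\tau(y')$. By \eqref{eq:cost},
\[
\omega\cdot\re y'\ \ge\ \ell(\re Ay)=\sum_{j\in\tau}\ell(a_j)\re y_j\ \ge\ \omega\cdot\re y .
\]
Equality forces both $y'$ and $y$ to be supported on the independent set
$\tau(y')$, so that $y'=y$. Thus $q^{-\omega\cdot\re y}\Psi(t^m)$ is $\gamma(y)$
plus terms with positive powers of $q$.

The lowest-degree terms of these $\gamma(y)$ are nonzero multiples of the
generators found above. So the $\gamma(y)$ span the finite-dimensional space
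$\bigoplus J_\xi^{>k}/\pp J_\xi^{>k}$. It follows that the elements $\Psi(t^m)$
span its extension to $\Lambda$. By Nakayama's lemma, $\Psi$ maps the completion
of $\fa_k^N$ onto that of $\Lambda\otimes\bigoplus J^{>k}_\xi$.

\medskip\noindent\emph{Injectivity.}
The ideal $J_\xi$ contains all monomials with carrier $C$, so it has the same
rank as $R_\xi$. A maximal simplex $\tau$ contains $\sigma_\xi$ for exactly
$|\det A_\tau|$ elements $\xi$. Hence $\bigoplus J_\xi$ has rank $\vol(A)$. By
Lemma~\ref{lem:finite}, the completion of $M_{q^\omega}$ is torsion-free of the
same rank. So the surjection for $k=-1$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:criterion}
We have $\Sol(\beta)=\Def(\beta)+\Sol_k(\beta)$ if and only if, for every
$\xi\in\Xi$, the image of $J_\xi^{>k}$ in $\overline{J_\xi}$ meets $Z(J_\xi)$ only
in zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dictionary}, the equality holds if and only if $Z(M)$ meets the
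image of $\fa_k^N$ only in zero. This condition is defined over the field
$\QQ(\beta)(x^\circ)$, and it is unchanged by field extension and completion.
Embed that field in $\Lambda$ over $\QQ(\beta)$ by
$x_j^\circ\mapsto q^{\omega_j}$, and apply Theorem~\ref{thm:model}.
\end{proof}

\section{Separating the extra solutions by degree}

\noindent We prove Theorem~\ref{thm:main} by checking the condition of
Proposition~\ref{prop:criterion}. The first lemma transfers the hypothesis on
local cohomology to the ideals $J_\xi$. The second bounds the degrees in which
$Z$ can be nonzero.

\begin{lemma}\label{lem:transfer}
If $H^i_\pp(J_\xi)\neq0$, then $\beta\in\cE^i$.
\end{lemma}

\begin{proof}
Since $R_\xi$ is finite over $P$, we may use the \v Cech complex on
$z_1,\dots,z_n$. Consider it in a degree $u\in\ZZ^n$, and put
$\rho=\{j:u_j<0\}$. Its basis consists of the sets $\tau\supseteq\rho$ for which
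$\tau\cup\sigma_\xi\cup\{j:u_j>0\}$ is a simplex of $T$ that spans a face in
$\nabla_\xi$. If some $j\notin\rho$ has $u_j>0$ or lies in $\sigma_\xi$, then
adding $j$ does not affect this condition, and the complex is exact.

So we may assume that $\sigma_\xi\subseteq\rho\in T$ and that the basis consists
of the $\tau\in T$ with $\tau\supseteq\rho$ and
$\langle\tau\rangle\in\nabla_\xi$. Put $G=\langle\rho\rangle$. The cones
$\RR_{\ge0}A_\tau+\RR A_\rho$, for all $\tau\supseteq\rho$ in $T$, subdivide the
tangent cone $C+\RR G$. Let $X$ be the union of the relative interiors of the
cones $F+\RR G$ with $G\subseteq F\in\nabla_\xi$. Then our complex and
$K(G,\lambda_\xi)$ are the cochain complexes of two decompositions of $X$ into
open cells, so both compute $H^*_c(X,\CC)$. As $\lambda_\xi\in\beta+\CC G$,
Lemma~\ref{lem:ishida} applies.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $Q$ be a finitely generated graded $P$-module. Suppose that $H^i_\pp(Q)=0$
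for $h<i<d$, and that all $H^i_\pp(Q)$ vanish in degrees greater than $-g$. Then
$Z(Q)$ vanishes in degrees greater than $h-g$.
\end{lemma}

\begin{proof}
Let $L$ be the $P$-dual of a minimal graded free resolution of $Q$. There is a
spectral sequence
\[
\Tor^P_p\big(\Ext^e_P(Q,P),\CC\big)\ \Longrightarrow\ H^{e-p}(L\otimes\CC).
\]
Here $H^0(L\otimes\CC)$ is the dual of $\overline Q$, and the edge map from
$\Hom_P(Q,P)\otimes\CC$ is reduction modulo $\pp$. The cokernel of the edge map is
dual to $Z(Q)$. It is filtered by subquotients of the spaces
$\Tor_e(\Ext^e(Q,P),\CC)$ with $e\ge1$.

By local duality, $\Ext^e(Q,P)_a$ is dual to $H_\pp^{d-e}(Q)_{-a-d}$. For $e\ge1$
it can be nonzero only if $e\geq d-h$ and $a\ge g-d$. The Koszul complex then
shows that $\Tor_e(\Ext^e(Q,P),\CC)$ lives in degrees at least
$g-d+e\ge g-h$.
\end{proof}

\noindent We now recall the facts we need about the intersection cohomology of
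fans \cite{BBFK,BL}. Let $\Sigma$ be the fan of all faces of $C$, and let $P_F$
be the quotient of $P$ that consists of the polynomial functions on
$\beta+\CC F$. A \emph{sheaf} $\cF$ on $\Sigma$ is a family of finitely generated
graded $P_F$-modules $\cF(F)$ with compatible restriction maps to smaller faces.
For a subfan $\Delta$, the module $\cF(\Delta)$ is the inverse limit over the
faces in $\Delta$. If $\Delta$ consists of faces of $F$, we write $\cF(F,\Delta)$
for the kernel of $\cF(F)\to\cF(\Delta)$. The sheaf is \emph{pure} if each
$\cF(F)$ is free over $P_F$ and maps onto $\cF(\del F)$. For a pure sheaf, every
section over a subfan extends to $C$.

\begin{theorem}[\cite{BBFK,BL}]\label{thm:IC}
For each face $G$ there is a pure sheaf $\cL_G$ with $\cL_G(G)=P_G$ and with
$\cL_G(F)=0$ unless $F\supseteq G$, such that the following hold.
\begin{enumerate}
\item Every pure sheaf is a finite direct sum of shifts of the $\cL_G$.
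\item Let $F\supsetneq G$ have dimensions $f$ and $g$. Then $\cL_G(F,\del F)$ is
a free $P_F$-module whose generators have degrees $e$ with $(f-g)/2<e\le f-g$.
\end{enumerate}
\end{theorem}

\noindent Part (1) is the decomposition theorem. Part (2) combines two results
for the quotient cone $F/G$. The vanishing condition says that $\cL_G(F)$ is
generated in degrees $0\le e<(f-g)/2$. It holds for rational cones such as ours,
and in fact for all cones \cite{Kar}. Poincar\'e duality identifies
$\cL_G(F,\del F)$ with the dual of $\cL_G(F)$, shifted by $f-g$. See 2.3, 1.7 and
5.3 in the arXiv version of \cite{BBFK}. We have halved the degrees used there
and extended scalars from $\RR$ to $\CC$. The sheaves below are defined over
$\RR$ in the coordinates $s-\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=2h-r-1$ and fix $\xi\in\Xi$. Let $\cF(F)$ be the quotient of $R_\xi$ by
the monomials whose carrier is not contained in $F$. It is zero unless
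$F\supseteq\langle\sigma_\xi\rangle$. In that case it is the face ring of the star
of $\sigma_\xi$ in the triangulation of $F$. It is then Cohen--Macaulay of
dimension $\dim F$ by Reisner's criterion, and so free over $P_F$. For a subfan
$\Delta$, the module $\cF(\Delta)$ has as a basis the monomials with carrier in
$\Delta$. So $\cF$ is a pure sheaf.

Let $\Delta=\Sigma\setminus\nabla_\xi$, and let $\Delta'$ be the union of $\Delta$
with all faces of dimension at most $k$. Then $J_\xi=\cF(C,\Delta)$ and
$J^{>k}_\xi=\cF(C,\Delta')$. By Theorem~\ref{thm:IC}(1), the inclusion
$J_\xi^{>k}\subseteq J_\xi$ is a direct sum of shifts of inclusions
\[
Q'=\cL_G(C,\Delta')\ \subseteq\ Q=\cL_G(C,\Delta).
\]
By Proposition~\ref{prop:criterion}, it suffices to show for each summand that
the image of $Q'$ in $\overline Q$ meets $Z(Q)$ only in zero. Put $g=\dim G$.
Since $\cF(G)\ne0$ we have $G\supseteq\langle\sigma_\xi\rangle$. Hence
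$\beta\in\ZZ^d+\CC G$, and $g\ge r$.

Add the missing faces to $\Delta$ one at a time, in order of increasing
dimension. This gives a filtration of $Q$ whose quotients are the modules
$\cL_G(F,\del F)$ with $F\supseteq G$ and $F\notin\Delta$. In the same way $Q'$ is
filtered by those with $F\notin\Delta'$. If $f=\dim F$, such a quotient is free
over $P_F$ with generators in degrees between $0$ and $f-g$. Its local cohomology
therefore vanishes in degrees greater than $(f-g)-f=-g$, and so does that of $Q$.
By Lemma~\ref{lem:transfer}, $H^i_\pp(Q)=0$ for $h<i<d$. Lemma~\ref{lem:lift} now
shows that
\[
Z(Q)\text{ lives in degrees at most }h-g .
\]

If $g>k$, then $g\ge2h-r>h$. As $Q$ has no elements of negative degree, $Z(Q)=0$.
If $g\le k$, then every face that contributes to $Q'$ has dimension
$f\ge2h-r>g$. By Theorem~\ref{thm:IC}(2), $Q'$ lives in degrees greater than
\[
\frac{2h-r-g}{2}\ \ge\ h-g .
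\]
In both cases the image of $Q'$ meets $Z(Q)$ only in zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laurent}]
Put $k=2h-r-1$ and $\theta_j=x_j\del_j$, and let $\varphi\in\Sol_k(\beta)$. For
large $N$, the function $\varphi$ is killed by the radical ideal
\[
\mathfrak q=\bigcap_{\dim F\le k}
\big(\theta_j(\theta_j-1)\cdots(\theta_j-N):j\notin F\big)\subseteq\CC[\theta].
\]
Its zero set is a finite union of affine spaces $\{v:v_j=u_j\text{ for }j\notin F\}$
with $u_j\in\NN$. If the columns on $F$ are independent, such a space contains at
most one point with $Av=\beta$. Under the hypothesis of (2), $\varphi$ is thus
killed by the zero-dimensional ideal $\mathfrak q+(A\theta-\beta)$. So $\varphi$
is a logarithmic Puiseux polynomial whose exponents are zeros of this ideal
\cite[Section 2.3]{SST}. With Theorem~\ref{thm:main} this proves (2).

In (1) we have $r=0$ and $k=1$, and each face of dimension one carries a single
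column. Lemma~\ref{lem:ishida} gives $\beta\in\ZZ^d\setminus\NN A$. An exponent
$v$ of $\varphi$ has entries in $\NN$ except possibly at one vertex $i$.
Homogeneity gives $\sum v_j\in\ZZ$, and $\beta\notin\NN A$ then forces $v_i$ to be
a negative integer. So near $v$ the zero set of $\mathfrak q$ is a single line,
which is transversal to the hyperplane $\sum\theta_j=\sum v_j$. The ideal
$\mathfrak q+(A\theta-\beta)$ is therefore reduced, and no logarithms occur.

A nonzero derivative of a Laurent monomial has the same variables in its
denominator. Hence the terms of $\varphi$ with $x_i$ in the denominator form a
solution by themselves. The count follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:dictionary}(3).
\end{proof}

\section{Constructing extremal jumps}

\noindent It remains to prove Theorem~\ref{thm:sharp}. The main case is $r=0$
and $2\le h<d$. Put $c=\min\{h-1,d-h\}$, so that $h+c=\min\{2h-1,d\}$. Write
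$\ZZ^d=\ZZ\oplus\ZZ^{h-1}\oplus\ZZ^{d-h}$. Let $f_1,\dots,f_{h-1}$ and
$e_1,\dots,e_{d-h}$ be the standard bases of the last two summands, and put
\[
f_h=-(f_1+\dots+f_{h-1}),\qquad e_0=-(e_1+\dots+e_c).
\]
The columns of $A$ are the vectors $p_i=(1,f_i,0)$ for $1\le i\le h$, and the
vectors $(1,0,e)$ where $e\neq0$ has the form $e_j$ or $e_j+e_l$ with
$0\le j,l\le d-h$. Let $\beta=(1,0,0)$.

\medskip\noindent
The cone $C$ is generated by the $p_i$ and the $p_j'=(1,0,2e_j)$. These $d+1$
vectors satisfy the single relation
\[
(c+1)(p_1+\dots+p_h)=h\,(p'_0+\dots+p'_c),
\]
and both sides are multiples of $\beta$. So each face is spanned by vectors $p_i$,
$i\in I$, and $p_j'$, $j\in I'$, and it is of one of two kinds. Either $I$ omits
some index and $I'$ omits some $j\le c$, or $I=\{1,\dots,h\}$ and
$I'\supseteq\{0,\dots,c\}$.

\begin{lemma}\label{lem:family}
Every face satisfies $\ZZ F=\ZZ^d\cap\RR F$. We have $\beta\in\NN A+\ZZ F$ if and
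only if $I'\ne\emptyset$. Moreover $h(\beta)=h$.
\end{lemma}

\begin{proof}
For a face of the first kind, the $f_i$ with $i\in I$ and the $e_j$ with
$j\in I'$ are parts of lattice bases. A lattice point of $\RR F$ is thus of the
form $\sum\alpha_ip_i+\sum\alpha_j'(\frac12,0,e_j)$, with integer coefficients and
$\sum\alpha_j'$ even. It is an integer combination of the $p_i$ and the columns
$(1,0,e_j+e_l)$ with $j,l\in I'$. A face of the second kind contains the columns
$(1,0,e_j)$ for $j\in I'$. So $\ZZ F$ contains $\beta=2(1,0,e_j)-p_j'$, all
$(0,f_i,0)$ and the $(0,0,e_j)$ with $j\in I'$. These generate $\ZZ^d\cap\RR F$.

The same expression for $\beta$ shows that $\beta\in\NN A+\ZZ F$ if
$I'\neq\emptyset$. Suppose $I'=\emptyset$, and pick $i\notin I$. There is a linear
form $\ell$ that equals $h$ on $p_i$, vanishes on the other $p_{i'}$, and equals
$1$ on all vectors $(1,0,e)$. If $m\in\NN A\cap(\beta+\ZZ F)$, then $\ell(m)=1$.
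As $h\ge2$, the element $m$ involves exactly one column $(1,0,e)$. So its last
component is $e\neq0$, which is impossible in $\beta+\ZZ F$.

By the first claim, $K(G,\lambda)=K(G,\beta)$ for all
$\lambda\in\ZZ^d\cap(\beta+\CC G)$. If $\beta\in\NN A+\ZZ G$, this complex has no
cohomology below degree $d$. Otherwise, the faces missing from it correspond to
the proper subsets of $\{1,\dots,h\}$ that contain a given proper subset. They
form a quotient complex with one-dimensional cohomology, in degree $h-1$. So
$K(G,\beta)$ has nonzero cohomology exactly in degree $h$. Now apply
Lemma~\ref{lem:ishida}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose first that $r=0$ and $h\ge2$, and take $A$ and $\beta$ as above. Choose
weights close to $1$ on the $p_i$, close to $2$ on the $p_j'$, and large on the
other columns. The maximal simplices of $T$ then consist of all the $p_i$ and
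$p_j'$ except one of $p_0',\dots,p_c'$. For $\xi=0$, Lemma~\ref{lem:family} gives
\[
R_0=\CC[U_1,\dots,U_h,W_0,\dots,W_{d-h}]/(W_0\cdots W_c),\qquad
J_0=(W_0,\dots,W_{d-h},U),
\]
where $U_i$ and $W_j$ are the variables of $p_i$ and $p_j'$, and
$U=U_1\cdots U_h$. The carrier of $U$ has dimension $h+c$, so $U\in J_0^{>k}$ for
all $k<h+c$. Since $U$ is a minimal generator of the ideal $J_0$, its class in
$\overline{J_0}$ is not zero.

We claim that this class lies in $Z(J_0)$. The ideal $\pp R_0$ is generated by
\[
U_i-U_h\ \ (i<h),\qquad W_j-W_0\ \ (1\le j\le c),\qquad W_j\ \ (j>c),\qquad
\textstyle\sum U_i+\sum W_j .
\]
So $R_0/\pp R_0=\CC[W_0]/(W_0^{c+1})$, and $U\in\pp R_0$ because $h\ge c+1$. The
module $R_0/J_0$ has dimension $h-1\le d-2$, so $\Ext^1_P(R_0/J_0,P)=0$. Hence
every homomorphism $J_0\to P$ extends to $R_0$ and sends $U$ into $\pp$. This
proves the claim. By Proposition~\ref{prop:criterion},
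$\Sol(\beta)\ne\Def(\beta)+\Sol_k(\beta)$ for $k<h+c$.

For $r=0$ and $h=1$, take the matrix with $d$ rows and the parameter from
\cite{MW}. Here $\Sol_0(\beta)$ consists of polynomials, and it is zero because
$\beta\notin\NN A$. By Lemma~\ref{lem:dictionary}(3),
$\Def(\beta)\ne\Sol(\beta)$.

For $r>0$, let $(A',\beta')$ be the example for the triple $(0,h-r,d-r)$. Let $A$
be the direct sum of $A'$ and the $r\times r$ identity matrix, and let
$\beta=(\beta',\frac12,\dots,\frac12)$. Then $r(\beta)=r$. The ring $S$ is a
polynomial ring in $r$ variables over the ring $S'$ of $A'$. So $\cE^{i+r}$ is the
product of $\CC^r$ with the set $\cE^i$ for $A'$, and $h(\beta)=h$.

The solutions of $H_A(\beta)$ are the products $\varphi'\cdot(y_1\cdots y_r)^{1/2}$,
where $\varphi'$ solves $H_{A'}(\beta')$ and the $y_i$ are the new variables. If
the product is deformable, then so is $\varphi'$, by restriction. The ideal
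$\fa_{k+r}$ of $S$ contains the product of $\del_{y_1}\cdots\del_{y_r}$ with the
ideal $\fa_k$ of $S'$. So if the product lies in $\Sol_{k+r}(\beta)$, then
$\varphi'\in\Sol_k(\beta')$. It follows that
$\Sol(\beta)\neq\Def(\beta)+\Sol_{k+r}(\beta)$ for
$k=\min\{2(h-r)-1,d-r\}-1$. Since $k+r=\min\{2h-r-1,d\}-1$, the proof is
complete.
\end{proof}

\end{document}
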